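\documentclass[letterpaper,12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{conj}[theo]{Conjecture}
\newtheorem{defi}[theo]{Definition}

\def\rk{\operatorname{rk}\nolimits}
\def\tr{\operatorname{tr}\nolimits}
\def\S{{\mathfrak{S}}}
\def\P{{\mathcal{P}}}
\def\CM{{\mathbf{C}}}
\def\RM{{\mathbf{R}}}
\def\ZM{{\mathbf{Z}}}

\title{Branched coverings and the curvature of the Birman-Ko-Lee complex}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

{\flushleft {\bf Abstract} \small
Brady and McCammond conjectured that the complex attached to the Birman-Ko-Lee
monoid is CAT(0). We do not settle this conjecture. We prove two partial
results, valid for any number of strings. The diagonal link has no short closed
geodesic made of edges between two given ranks. Moreover, the Wirtinger defect
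of a loop is an integral of Euler characteristics of branched coverings of the
sphere, so that every short loop produces a covering with two components of
genus zero.
}

\bigskip

{\bf Notations}

We fix $n\geq 3$, set $N=n-1$, and label the vertices of a convex $n$-gon
cyclically by $\ZM/n$. The cyclic interval $\{i,i+1,\ldots,j\}$ is written
$[i,j]$. The lattice of noncrossing partitions of $\ZM/n$ (the non obstructing
partitions of \cite{BDM}) is denoted by $\P_n$. Its extreme elements are
$\hat 0$ and $\hat 1$, and the rank $\rk p$ of $p\in\P_n$ is $n$ minus the number
of blocks. A {\em closed geodesic} is a non-constant, locally geodesic loop of
unit speed. A loop is {\em short} if its length is less than $2\pi$.

\smallskip
{\bf Introduction}

Bessis, Digne and Michel \cite{BDM} identified the simple elements of the
Birman-Ko-Lee monoid \cite{BKL} with $\P_n$. They used this to show that, for a
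rotation acting on the configuration space of the plane, taking fixed points
commutes with taking the fundamental group. They conjectured the same for all
complex braid groups, and this has since been proved by Bessis \cite{bessis} and
Garnier \cite{garnier}.

Such behaviour of fixed points is typical of nonpositive curvature, and it is
natural to ask whether the monoid itself carries a nonpositively curved
geometry. Brady and McCammond \cite{BM} put a piecewise Euclidean metric on the
associated classifying space. Its curvature is governed by finite piecewise
spherical complexes, the {\em diagonal links} $L_m$ for $m\leq n$. The vertices
of $L_n$ are the elements of $\P_n-\{\hat 0,\hat 1\}$.

\begin{conj}[Brady-McCammond]
\label{laconjecture}
For all $n$, the complex $L_n$ is {\rm CAT(1)}.
\end{conj}

This would imply that all braid groups are CAT(0). It is known for $n\leq 5$
\cite{BM}, for $n=6$ \cite{HKS} and for $n=7$ \cite{jeong}; see \cite{postel}
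for a recent account. By Bowditch's criterion \cite{bowditch} and induction on
$n$, the conjecture amounts to the absence of short closed geodesics in all the
$L_n$.

The present article falls short of this goal, and it gives no new value of $n$.
It proves two statements which hold for all $n$.

Brady and McCammond proposed to look for short geodesics among certain loops in
the $1$-skeleton, which they call spindles. They showed that these are the only
obstructions for posets of rank $4$. The basic examples oscillate between two
ranks. We rule out all closed geodesics of that shape.

\begin{theo}
\label{letheoreme}
Let $\gamma$ be a closed geodesic of $L_n$ which is contained in the
$1$-skeleton and whose vertices have only two different ranks. Then the length
of $\gamma$ is at least $2\pi$.
\end{theo}

The second statement concerns arbitrary loops. Let $X_n$ be the product of $\RM$
with the Euclidean cone over $L_n$. To a piecewise analytic loop
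$x:\RM/2\pi\ZM\to X_n$ and to almost every $z\in\CM$ we attach, in section
\ref{coverings}, a closed oriented surface $S_z(x)$. It is a branched covering
of degree $n$ of the sphere.

\begin{theo}
\label{laformule}
For any such loop,
$$\int_0^{2\pi}\bigl(|x|^2-|x'|^2\bigr)\,d\theta
=\int_{\CM}\bigl(\chi(S_z(x))-2\bigr)\,dA(z),$$
where $dA$ is the Lebesgue measure. In particular, if $x$ is a short piecewise
geodesic loop of $L_n$, parametrized at constant speed, then $S_z(x)$ has at
least two components of genus zero for a set of $z$ of positive measure.
\end{theo}

Several ideas are borrowed. The embedding of $\P_n$ in a lattice of subspaces,
and the special role of the partitions whose only non-trivial block is an
interval, come from \cite{BM} and \cite{HKS}. Panov and Petrunin \cite{PP} use
convex functions to constrain geodesics in another space attached to braids, and
section \ref{concave} is in the same spirit. Lemma \ref{hedgehog} is the index
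formula for plane hedgehogs (see \cite{MM}); we include its short proof.

\section{The diagonal link}
\label{link}

A {\em filtration} is a non-increasing, left-continuous map $t\mapsto x_t$ from
$\RM$ to $\P_n$, equal to $\hat 1$ for $t\ll 0$ and to $\hat 0$ for $t\gg 0$. Its
{\em heights} are the numbers
$$\lambda_j(x)=\sup\{t \mid \rk x_t\geq j\},\qquad 1\leq j\leq N.$$
We set $\tr x=\sum\lambda_j(x)$ and $|x|^2=\sum\lambda_j(x)^2$.

The filtrations with values in a given maximal chain form a {\em chamber}. The
heights identify it with the Euclidean cone
$\{\lambda_1\geq\cdots\geq\lambda_N\}\subset\RM^N$. We denote by $X_n$ the set of
all filtrations, with the length metric defined by the chambers. The orthoscheme
complex of \cite{BM} is the subset where all heights lie in $[0,1]$, and
$$L_n=\{x\in X_n \mid \tr x=0,\ |x|=1\}$$
with its own length metric.

A vertex $p$ of $L_n$ of rank $r$ has $r$ heights equal to a positive number, its
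{\em upper height}. Its other $N-r$ heights are equal to a negative number, its
{\em lower height}. If $p<q$ have ranks $r<s$, the length $\theta$ of the edge
joining them satisfies
\begin{equation}
\label{edge}
\cos^2\theta=\frac rs\cdot\frac{N-s}{N-r},\qquad 0<\theta<\frac\pi2.
\end{equation}

We shall use the following classical facts (\cite{kreweras}, \cite{biane}; see
also \cite[\S 1]{BDM}). Let $\sigma_p\in\S_n$ be the permutation which sends each
point to the next point of its block in the cyclic order, and let
$c=\sigma_{\hat 1}$.
\begin{itemize}
\item If $q$ covers $p$, then $\sigma_p^{-1}\sigma_q$ is a transposition.
\item There is an order-reversing bijection $K$ of $\P_n$ such that
$\sigma_{K(p)}=\sigma_p^{-1}c$ and $\rk K(p)=N-\rk p$.
\item Every interval of $\P_n$ is a product of lattices $\P_m$.
\end{itemize}

Let $V\subset\RM^{\ZM/n}$ be the subspace of vectors with sum zero. For
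$p\in\P_n$, let $V_p$ be the subspace of vectors with sum zero on each block of
$p$. It is the image of $1-\sigma_p$, and its dimension is $\rk p$. In this way a
point of $X_n$ is a filtration of $V$ by subspaces. If a basis of $V$ is adapted
to it, the weights of the basis vectors are the heights.

\begin{defi}
A {\em spindle} with $2k$ edges is a sequence $(p_j)_{j\in\ZM/2k}$ of vertices of
$L_n$ such that
\begin{itemize}
\item for even $j$, we have $p_{j-1}\vee p_{j+1}=p_j$ and
$p_{j-1}\wedge p_{j+1}=\hat 0$;
\item for odd $j$, we have $p_{j-1}\wedge p_{j+1}=p_j$ and
$p_{j-1}\vee p_{j+1}=\hat 1$.
\end{itemize}
\end{defi}

The next lemma is due to Brady and McCammond.

\begin{lemma}
\label{spindle}
The vertices of a closed geodesic contained in the $1$-skeleton form a spindle
with at least $6$ edges.
\end{lemma}

\begin{proof}
The link of a vertex $p$ in $L_n$ is the spherical join of the diagonal links of
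$[\hat 0,p]$ and $[p,\hat 1]$. The two neighbours $u,v$ of $p$ on the geodesic
are at distance at least $\pi$ in this link. They therefore belong to the same
factor, say $[\hat 0,p]$. The edges of this factor are shorter than $\pi/2$, by
the analogue of (\ref{edge}). If we had $u\wedge v\neq\hat 0$ or $u\vee v\neq p$,
then $u$ and $v$ would be joined by at most two such edges, which is impossible.
So the vertices form a spindle.

In a spindle $p_{j-1}\neq p_{j+1}$. This excludes $k=1$. It also excludes $k=2$,
where we would have $p_0=p_1\vee p_3=p_2$.
\end{proof}

\begin{lemma}
\label{threequarters}
In a spindle, the mean of the cosines of the edge lengths is at most $3/4$.
\end{lemma}

\begin{proof}
Let $u,v\in\P_m$, with $m\geq 2$ and $u\vee v=\hat 1$. No point is a singleton of
both $u$ and $v$. A partition of rank $r$ has at most $2r$ points which are not
singletons, so $\rk u+\rk v\geq m/2$.

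Apply this to each factor of $[p_j,\hat 1]$, for $j$ odd. We get
$$(\rk p_{j-1}-\rk p_j)+(\rk p_{j+1}-\rk p_j)\geq\tfrac12(N-\rk p_j).$$
Hence the quotient $(N-s)/(N-r)$ of (\ref{edge}) has mean at most $3/4$ over the
edges. Applying $K$, the same holds for $r/s$. Finally, $\cos\theta$ is the
geometric mean of these two quotients, so it is at most their arithmetic mean.
\end{proof}

\section{Concave functions}
\label{concave}

Let $I$ be a cyclic interval with at least two elements. Let $V_I\subset V$ be
the subspace of vectors supported on $I$. For $p\in\P_n$, the space $V_p\cap V_I$
corresponds to the restricted partition $p|_I$. A filtration $x$ thus restricts
to a point $x|_I$ of $X_{|I|}$, and we set
$$f_I(x)=\tr(x|_I).$$
Any flag of $V$ has an adapted basis which contains a basis of $V_I$. Therefore,
on each chamber, $f_I$ is the sum of $|I|-1$ of the heights. In particular it is
linear on each chamber.

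\begin{prop}
\label{concavity}
Let $\gamma$ be a unit speed local geodesic of $L_n$. Then $u=-f_I\circ\gamma$
satisfies $u''+u\geq 0$ in the sense of distributions.
\end{prop}

\begin{proof}
For $x\in X_n$ and $a\geq 0$, let $\Phi_a(x)$ be the filtration of $V$ whose term
of index $t$ is
$$V_{x_t}+(V_{x_{t-a}}\cap V_I).$$
In a basis adapted to both $x$ and $V_I$, it is obtained by adding $a$ to the
weights of the basis vectors which lie in $V_I$.

Let us check that $\Phi_a(x)\in X_n$. The above subspace corresponds to the
following partition: in each block $B$ of $x_{t-a}$, merge into one block $C$ all
the blocks of $x_t$ which meet $B\cap I$. Let $D\subset B$ be another block of
$x_t$. The set $B\cap I$ is a cyclic interval of $B$ disjoint from $D$, so it
lies in a single gap of $D$. Every block of $x_t$ which meets it lies in the same
gap. Hence $C$ does not cross $D$, and the partition is noncrossing.

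Now let $s\mapsto y(s)$ be a minimizing geodesic segment of $X_n$, parametrized
at constant speed. It is piecewise linear. Let $\varphi\geq 0$ be a piecewise
linear function vanishing at both ends. For $\epsilon>0$, the path
$s\mapsto\Phi_{\epsilon\varphi(s)}(y(s))$ is piecewise linear and has the same
ends as $y$. Computing in adapted bases, we find that its squared speed is
$$|y'|^2+2\epsilon\,\varphi'\,(f_I\circ y)'+\epsilon^2(|I|-1)\,\varphi'^2.$$
Since $y$ minimizes the energy, $\int\varphi'(f_I\circ y)'\geq 0$ for all such
$\varphi$. Thus $f_I\circ y$ is concave.

For any $\theta_0$, the path $s\mapsto\sqrt{1+s^2}\,\gamma(\theta_0+\arctan s)$
is a local geodesic of $X_n$. As $f_I$ is positively homogeneous, its concavity
along these paths is the stated inequality.
\end{proof}

Recall that a continuous function with $u''+u\geq 0$ has the following two
properties.
\begin{itemize}
\item[(C1)] If $u(a)=u(b)=0$ and $0\leq b-a<\pi$, then $u\leq 0$ between $a$ and
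$b$.
\item[(C2)] For all $a$, we have $u(a)+u(a+\pi)\geq 0$.
\end{itemize}

\begin{defi}
A {\em splitting} is a pair $(I,J)$ of cyclic intervals, each with at least two
elements, such that $I\cup J=\ZM/n$ and $I\cap J$ is a single point. A partition
{\em respects} $(I,J)$ if each of its blocks which avoids $I\cap J$ is contained
in $I$ or in $J$.
\end{defi}

For a splitting we have $V=V_I\oplus V_J$. For any $p\in\P_n$, a count block by
block gives
$$\rk p\geq\rk p|_I+\rk p|_J,$$
with equality if and only if $p$ respects $(I,J)$. The function $\tr-f_I-f_J$ is
linear on chambers, and is unchanged when a constant is added to all the heights.
So it is nonnegative on $X_n$, and it vanishes exactly on the filtrations all of
whose terms respect $(I,J)$.

A noncrossing partition of $I$ and a noncrossing partition of $J$ always glue, at
the common point, to an element of $\P_n$. It follows that $x\mapsto(x|_I,x|_J)$
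identifies the zero set of $\tr-f_I-f_J$, with its length metric, with
$X_{|I|}\times X_{|J|}$.

\begin{lemma}
\label{reduction}
Let $\gamma$ be a short closed geodesic in the $1$-skeleton of $L_n$, with $2k$
edges and with vertices of only two ranks. Suppose that $k+1$ consecutive
vertices respect a splitting $(I,J)$. Then $3\leq|I|<n$, and $L_{|I|}$ also has a
short closed geodesic in its $1$-skeleton with vertices of only two ranks.
\end{lemma}

\begin{proof}
Let $\ell<2\pi$ be the length of $\gamma$. All the edges have the same length.
The function $u=-(f_I+f_J)\circ\gamma$ is nonnegative, satisfies $u''+u\geq 0$,
and vanishes on an arc of length $\ell/2$. The complementary arc is shorter than
$\pi$, so $u=0$ by (C1). Thus $\gamma$ lies in $X_{|I|}\times X_{|J|}$.

By proposition \ref{concavity}, the function $v=f_I\circ\gamma=-f_J\circ\gamma$
satisfies $v''+v=0$. It has period $\ell<2\pi$, so $v=0$. At a vertex $p$, this
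says that
$$\frac{\rk p|_I}{|I|-1}=\frac{\rk p}{N}.$$
This number lies strictly between $0$ and $1$, so $|I|\geq 3$. Moreover, along
each edge, the heights of $\gamma|_I$ are those of $\gamma$, with all
multiplicities multiplied by $(|I|-1)/N$. Hence
$$\gamma_I=\sqrt{N/(|I|-1)}\;\gamma|_I$$
is a unit speed loop of length $\ell$ in the $1$-skeleton of $L_{|I|}$, and its
vertices have two ranks.

The paths $s\mapsto\sqrt{1+s^2}\,\gamma(\theta_0+\arctan s)$ are local geodesics
of $X_n$, hence of the subcomplex $X_{|I|}\times X_{|J|}$. Their projections to
$X_{|I|}$ are local geodesics. Therefore $\gamma_I$ is a closed geodesic.
\end{proof}

\section{Branched coverings}
\label{coverings}

Let $q_0,q_1,\ldots,q_m=q_0$ be a closed walk in the Hasse diagram of $\P_n$. The
transpositions $\tau_j=\sigma_{q_{j-1}}^{-1}\sigma_{q_j}$ satisfy
$\tau_1\cdots\tau_m=1$. They are the monodromy of a covering $S$ of the sphere,
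of degree $n$, with $m$ simple branch points. The components of $S$ correspond to
the orbits of the group generated by the $\tau_j$. The Riemann-Hurwitz formula
gives
\begin{equation}
\label{RH}
\chi(S)-2=2N-m.
\end{equation}
In particular $m\geq 2N$ when $S$ is connected.

A cyclic sequence in which consecutive terms are comparable can be refined to a
closed walk, by inserting saturated chains. The number $m$ is then the total
variation of the rank, whatever the refinement.

The planarity of $\P_n$ enters through the following lemma.

\begin{lemma}
\label{planar}
Let $(p_j)$ be a spindle with $6$ edges. No non-zero vector of $V$ is fixed by
all the $\sigma_{p_j}$.
\end{lemma}

\begin{proof}
Consider the union of the convex hulls of all the blocks of $p_1$, $p_3$ and
$p_5$. Its connected components are disjoint path-connected subsets of the
polygon, so they induce a noncrossing partition of $\ZM/n$. This partition is
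above $p_1\vee p_3\vee p_5=p_2\vee p_4=\hat 1$. Hence the union is connected.

If the hulls of two of these blocks meet, then the two blocks are contained in
one block of $p_1\vee p_3$, $p_3\vee p_5$ or $p_5\vee p_1$, that is, of $p_2$,
$p_4$ or $p_0$. A vector fixed by all the $\sigma_{p_j}$ is constant on each
block of each $p_j$. It is therefore constant, and it is zero if it lies in $V$.
\end{proof}

\begin{prop}
\label{hexagon}
The covering attached to any refinement of a spindle with $6$ edges is connected.
Consequently
$$\sum_{j\in\ZM/6}|\rk p_j-\rk p_{j-1}|\geq 2N.$$
\end{prop}

\begin{proof}
Suppose that the covering is not connected. Then some non-zero $v\in V$ is fixed
by the monodromy group, so $w=\sigma_{p_j}v$ does not depend on $j$. The vector
$v-w$ belongs to every $V_{p_j}$.

The map $1-c$ is invertible on $V$. For $p\in\P_n$, let $F_p\subset V$ be the
fixed space of $\sigma_{K(p)}$. Its dimension is $N-\rk K(p)=\rk p$. For
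$u\in F_p$ we have $cu=\sigma_pu$, so $(1-c)u=(1-\sigma_p)u\in V_p$. Comparing
dimensions, we get $(1-c)F_p=V_p$.

It follows that $(1-c)^{-1}(v-w)$ is fixed by all the $\sigma_{K(p_j)}$. After a
shift of indices, the $K(p_j)$ form a spindle, so $v=w$ by lemma \ref{planar}.
But then $v$ is fixed by all the $\sigma_{p_j}$, which contradicts the same
lemma. The inequality follows from (\ref{RH}).
\end{proof}

{\bf \flushleft Examples.} For $n=6$, the three chords $\{1,4\}$, $\{2,5\}$,
$\{3,6\}$ and their pairwise joins form a spindle with ranks $1$ and $3$. Its
covering is a torus, and its length is $6\arccos(1/\sqrt 6)>2\pi$.

For $n=8$, consider the cyclic sequence of matchings
$$12|34|56|78,\quad 14|23|56|78,\quad 14|23|58|67,$$
$$18|23|45|67,\quad 18|27|36|45,\quad 12|36|45|78,$$
and insert between two consecutive matchings their join. This gives a closed walk
with $m=12<2N$, whose terms have meet $\hat 0$ and join $\hat 1$. Every
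$\sigma_q$ along the walk exchanges odd and even points, and the covering is a
union of two spheres. So the conclusion of proposition \ref{hexagon} does not
extend to all closed walks with meet $\hat 0$ and join $\hat 1$.

\medskip

We now define the surfaces of theorem \ref{laformule}. A continuous loop
$x:\RM/2\pi\ZM\to X_n$ is {\em piecewise analytic} if the circle is a finite
union of closed arcs such that, on each arc, $x$ stays in a chamber and its
heights extend analytically to a neighbourhood of the arc. For $z\in\CM$ we set
$$t_z(\theta)=\operatorname{Re}(ze^{-i\theta}),\qquad
p_z(\theta)=x(\theta)_{t_z(\theta)}\in\P_n.$$

\begin{lemma}
\label{hedgehog}
Let $\lambda$ be a continuous, piecewise analytic real function on
$\RM/2\pi\ZM$. For almost every $z$, the function $\lambda-t_z$ has a finite
number $m_\lambda(z)$ of zeros, all simple and interior to the arcs of
analyticity. We have
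$$\int_0^{2\pi}(\lambda^2-\lambda'^2)\,d\theta
=\int_\CM\bigl(2-m_\lambda(z)\bigr)\,dA(z).$$
\end{lemma}

\begin{proof}
Consider the plane curve $\zeta(\theta)=(\lambda+i\lambda')e^{i\theta}$. At each
discontinuity of $\lambda'$, join the two limits by a segment. This gives a
closed curve, along which $d\zeta=i(\lambda+\lambda'')e^{i\theta}d\theta$, where
$\lambda''$ is a measure. Twice its signed area is
$$\int\operatorname{Im}(\bar\zeta\,d\zeta)
=\int\lambda(\lambda+\lambda'')\,d\theta
=\int(\lambda^2-\lambda'^2)\,d\theta.$$

Choose $z$ outside the curve, and outside the finitely many lines
$t_z(\theta)=\lambda(\theta)$, where $\theta$ is an end of an arc. With
$\mu=\lambda-t_z$ we have
$$\zeta-z=(\mu+i\mu')e^{i\theta}.$$
So the zeros of $\mu$ are simple, interior, and finite in number. The curve
$\mu+i\mu'$ meets the imaginary axis only at these zeros, since its added
segments are vertical and lie off that axis. At each zero it crosses the axis
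clockwise. Hence $\zeta$ has winding number $1-m_\lambda(z)/2$ around $z$. The
signed area is the integral of the winding number, whence the formula.
\end{proof}

On an arc of analyticity, two heights of $x$ are either identical or equal at
finitely many points. So, for almost every $z$, the heights which meet $t_z$ at a
given time coincide near that time, and they cross $t_z$ transversally. The map
$p_z$ is then piecewise constant, and at each jump its two values are comparable.
We fix a chamber for each arc, and use its chain to refine the jumps. This gives
a closed walk with $\sum_jm_{\lambda_j}(z)$ steps, and $S_z(x)$ is by definition
the corresponding covering.

\section{Proof of the theorems}

\begin{proof}[Proof of theorem \ref{laformule}]
By (\ref{RH}), we have $\chi(S_z(x))-2=\sum_j(2-m_{\lambda_j}(z))$. The formula
follows by summing lemma \ref{hedgehog} over the $N$ heights.

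For a loop of length $\ell<2\pi$ in $L_n$, parametrized at constant speed, the
left-hand side is $2\pi-\ell^2/2\pi>0$. Thus $\chi(S_z(x))>2$ on a set of
positive measure. A closed oriented surface with Euler characteristic greater
than $2$ has at least two components of genus zero.
\end{proof}

We turn to theorem \ref{letheoreme}. Suppose that it is false, and let $\gamma$
be a counterexample with $n$ minimal. By lemma \ref{spindle}, its vertices
$(p_j)$ form a spindle with $2k\geq 6$ edges. Let $r$ and $r+b$ be the two ranks,
and set $a=N-r-b$. All the edges have the same length $\theta$, and
$2k\theta<2\pi$.

The function $y\mapsto\log(y/(y+b))$ is concave for $y>0$. So (\ref{edge}) gives
\begin{equation}
\label{mean}
\cos\theta=\sqrt{\frac r{r+b}\cdot\frac a{a+b}}\leq\frac{r+a}{r+a+2b}
=\frac{N-b}{N+b}.
\end{equation}
By lemma \ref{threequarters} we have $\cos\theta\leq 3/4<\cos(\pi/5)$, that is,
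\begin{equation}
\label{five}
5\theta>\pi.
\end{equation}
Therefore $k=3$ or $k=4$. The second case needs one more count.

\begin{lemma}
\label{threechanges}
Suppose that $k=4$. For each $i\in\ZM/n$, there are at least three indices
$j\in\ZM/8$ such that $\sigma_{p_j}(i)\neq\sigma_{p_{j-1}}(i)$.
\end{lemma}

\begin{proof}
By lemma \ref{reduction} and the minimality of $n$, no splitting is respected by
five consecutive vertices. Call $h\in\ZM/n$ {\em inner} if $h\notin\{i,i+1\}$. We
make three observations about the cyclic sequence $(\sigma_{p_j}(i))_j$.

\smallskip
(i) {\em No inner value is taken three times in a row.}
Suppose that $\sigma_p(i)=h$ is inner. Then $I=[h,i]$ and $J=[i,h-1]$ form a
splitting with common point $i$. We claim that every $q$ comparable to $p$
respects it.

If $q\geq p$, then $i$ and $h$ are in the same block of $q$, and no other block
can meet both sides of the chord $\{i,h\}$. If $q\leq p$, then every block of $q$
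which meets $[i+1,h-1]$ is contained in it, because this is true for $p$. This
proves the claim. Three consecutive occurrences of $h$ would thus give five
consecutive vertices respecting $(I,J)$.

\smallskip
(ii) {\em Some inner value is taken.}
Otherwise, in each $p_j$, the point $i$ is a singleton or lies in the block of
$i+1$. All the vertices would then respect the splitting
$([i+1,i-1],[i,i+1])$.

\smallskip
(iii) {\em Neither $i$ nor $i+1$ is taken six times in a row.}
If $\sigma_p(i)=i$, take $I=[i+1,i-1]$; then $-f_I(p)=\tr p-f_I(p)$ is the lower
height of $p$. If $\sigma_p(i)=i+1$, take $I=[i,i+1]$; then $f_I(p)$ is the upper
height of $p$. In both cases $-f_I(p)<0$.

Since $f_I$ is linear on chambers, six consecutive occurrences of the same value
would make $-f_I\circ\gamma$ negative on five consecutive edges. By (\ref{five})
these edges form an arc longer than $\pi$. This contradicts proposition
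\ref{concavity} and (C2).

\smallskip
Suppose now that the sequence changes at most twice. It then takes at most two
values, each on a set of consecutive indices. By (ii) one of them is inner, and
by (i) it occurs at most twice. The other value occurs at least six times in a
row, which contradicts (i) or (iii).
\end{proof}

\begin{proof}[End of the proof of theorem \ref{letheoreme}]
If $k=3$, proposition \ref{hexagon} gives $N\leq 3b$. By (\ref{mean}) we get
$\cos\theta\leq 1/2$, so $6\theta\geq 2\pi$. This is a contradiction.

Let $k=4$. Each $\sigma_{p_{j-1}}^{-1}\sigma_{p_j}$ is a product of $b$
transpositions, so $\sigma_{p_{j-1}}$ and $\sigma_{p_j}$ differ at no more than
$2b$ points. Summing over the eight edges and using lemma \ref{threechanges}, we
obtain $3n\leq 16b$. Hence $N<16b/3$, and (\ref{mean}) gives
$$\cos\theta<\frac{13}{19}<\frac1{\sqrt2}.$$
Thus $8\theta>2\pi$, which is again a contradiction.
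\end{proof}

{\bf \flushleft Remark.} To deduce conjecture \ref{laconjecture} from theorem
\ref{laformule}, one would have to show that, along a closed geodesic, the
contribution of the disconnected coverings never exceeds that of the coverings of
positive genus. We have not been able to prove this, even for geodesics in the
$1$-skeleton whose vertices have more than two ranks.

\end{document}
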